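\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\mathbb X}
\newcommand{\bu}{\mathbf u}
\newcommand{\dist}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gJL}{\gamma_{\mathrm{JL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

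\title{A sharp nonlinear turning point principle\\ for liquid Lane--Emden stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the stability threshold of the liquid Lane--Emden stars, with pressure $p=\rho^\gamma-1$ and central density $\kappa>1$, for every dimension $d\ge3$ and every $\gamma\in[1,2)$. We first complete Lam's turning point principle. Every critical point of the mass is non-degenerate and creates a growing mode, so the number of radial growing modes is the number of critical points below $\kappa$. There are no critical points, exactly one, or infinitely many, according to explicit ranges of $\gamma$. In the node regime, which was left open, there are none. We then pass to the nonlinear problem. Below the first critical point $\kappa_1$ the star is orbitally stable, without symmetry assumptions, for as long as the solution exists; when $\gamma<2d/(d+2)$ we assume that the density stays bounded in a suitable $L^q$ space. For every $\kappa\ge\kappa_1$ we prove nonlinear instability unconditionally, by constructing a smooth non-stationary solution which converges to the star as $t\to-\infty$. This includes the star with $\kappa=\kappa_1$, which has no growing mode.
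\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The liquid Euler--Poisson system and its steady stars}

A self-gravitating liquid filling a moving region $\Omega(t)\subset\R^d$, $d\ge3$, has density $\rho$, velocity $\bu$, pressure $p$ and potential $\phi$ governed by
\begin{equation}\label{E:EP}
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho\bu)&=0&&\text{in }\Omega(t),\\
\rho(\partial_t+\bu\cdot\nabla)\bu+\nabla p+\rho\nabla\phi&=0&&\text{in }\Omega(t),\\
\Delta\phi&=4\pi\rho&&\text{in }\R^d.
\end{aligned}
\end{equation}
Here $\rho=0$ outside $\Omega(t)$, $\phi$ vanishes at infinity, and
\[
p=\rho^\gamma-1,\qquad 1\le\gamma<2 .
\]
The surface $\partial\Omega(t)$ is carried by the flow and $p=0$ on it. Hence the density drops from $1$ to $0$ across the surface.

For each $\kappa>1$ there is one spherical equilibrium $\bar\rho_\kappa$ with central density $\kappa$, the \emph{liquid Lane--Emden star}. We write $R_\kappa$ for its radius, $M_\kappa$ for its mass and $n^u(\kappa)$ for the number of its radial growing modes. Our aim is to compute $n^u(\kappa)$ in all cases, and to decide which of these stars are stable under the nonlinear flow.

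\subsection{Turning points and earlier work}

A turning point principle reads the number of growing modes off the mass--radius curve. Such principles were proved for gaseous stars by Lin and Zeng~\cite{LZ} and for relativistic stars by Had\v zi\'c and Lin~\cite{HL}. The linear theory of the liquid stars is due to Lam~\cite{Lam1,Lam2,Lam3}, and a relativistic version was recently given by Hao and Xu~\cite{HX}. To describe Lam's main result~\cite[Theorem~2.8]{Lam3}, put
\begin{equation}\label{E:thresholds}
\gamma_*=\frac{2(d-1)}d,\qquad\gamma_\sharp=\frac{2d}{d+2},\qquad
\cD=(d-2)^2(2-\gamma)^2-8\bigl(2(d-1)-d\gamma\bigr).
\end{equation}
The count $n^u$ starts at $0$ and moves up or down by one at each extremum of the mass, depending on the way the curve bends. It vanishes identically if $\gamma\ge\gamma_*$. If $\gamma_\sharp\le\gamma<\gamma_*$ it is eventually an odd constant, which is identified only for $\gamma=\gamma_\sharp$. If $\gamma<\gamma_\sharp$ and $\cD<0$ it tends to infinity. In the \emph{node regime} $\gamma<\gamma_\sharp$, $\cD\ge0$, stability at large $\kappa$ is left as an open problem. The theorem also does not exclude degenerate critical points, or a return to stability after the first mass maximum.

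A liquid star is the same thing as a polytrope confined by a constant external pressure. In that form it goes back to Ebert~\cite{Ebert} and Bonnor~\cite{Bonnor}, who found the critical mass for $d=3$, $\gamma=1$. In the physics literature the turning points of confined spheres are located graphically in the plane of the Milne variables~\cite{Chandra}; see Chavanis~\cite{Ch1,Ch2} and, for spheres in a rigid box in any dimension, Sire and Chavanis~\cite{SC,CS}. These works anticipate the qualitative picture in our linear theorem, and we use the same variables. The threshold between spiralling and monotone profiles is that of Joseph and Lundgren~\cite{JL}.

At the nonlinear level, Hao and Miao~\cite{HM} proved instability of the liquid stars for $d=3$, $\gamma<4/3$ and sufficiently large $\kappa$. Their energy estimates use the largeness of $\kappa$. We know of no earlier nonlinear stability theorem for these stars. For gaseous stars, conditional stability was proved by Rein~\cite{Rein} for energy minimisers, and by Lin, Wang and Zhu~\cite{LWZ} for spectrally stable stars with adiabatic exponents above $6/5$. Instability was proved by Jang~\cite{Jang} and, conditionally for general pressure laws, by Lin and Wu~\cite{LW}. Both~\cite{LWZ} and~\cite{LW} exclude the critical points of the mass.

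\subsection{Overview of the main results}

Let
\[
\gJL=2-\frac{4}{d-2\sqrt{d-1}}<\gamma_\sharp .
\]
One has $\gJL\ge1$ exactly when $d\ge10$, and the node regime is the range $1\le\gamma\le\gJL$.

Theorem~\ref{T:count} shows that a growing mode is gained at every critical point of the mass, and that none is ever lost. It also counts the critical points:
\begin{center}
\begin{tabular}{c|c|c}
range of $\gamma$&critical points of $M_\kappa$&$n^u(\kappa)$\\\hline
$\gamma\ge\gamma_*$&none&$0$\\
$\gamma_\sharp\le\gamma<\gamma_*$&one&$0$, then $1$\\
$\gJL<\gamma<\gamma_\sharp$&infinitely many&$\frac{\sqrt{-\cD}}{4\pi}\ln\kappa+O(1)$\\
$\gamma\le\gJL$&none&$0$
\end{tabular}
\end{center}
The last row answers the open problem of~\cite{Lam3}.

Let $\kappa_1$ be the first critical point, with $\kappa_1=\infty$ if there is none. Theorem~\ref{T:stab} gives nonlinear orbital stability for $\kappa<\kappa_1$. It is conditional in the usual sense: it applies while the solution exists, and we do not prove global existence. For $\gamma<\gamma_\sharp$ it also assumes an $L^q$ bound on the density. We use the energy--Casimir framework of~\cite{Rein,LWZ}. The new point is the density jump, which we handle by approximating an arbitrary perturbation by a bulk density together with a measure on the surface.

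Theorem~\ref{T:inst} gives nonlinear instability for every $\kappa\ge\kappa_1$, with no further hypothesis. The proof rests on two observations. In a Lagrangian volume coordinate the free boundary condition is exactly linear. Moreover, on superpositions of sufficiently fast real exponentials in time the linearised wave operator is elliptic, so that no derivatives are lost. For $\kappa>\kappa_1$ this makes the exponential series of the parameterisation method~\cite{CFL} converge; see Shatah and Zeng~\cite{SZ} for a general theory of unstable manifolds of quasilinear equations. For $\kappa=\kappa_1$ we replace the series by a Laplace integral, as in Borel summation~\cite{Costin}. We obtain an algebraically decaying solution of the kind found in finite dimensions by Kozlov and Palamodov~\cite{KP}.

\section{Formulation and results}

We fix $d\ge3$ and $\gamma\in[1,2)$, and set
\[
b=\frac{2-\gamma}2,\qquad a=db-1=\frac d2(\gamma_*-\gamma).
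\]
All integrals over $\R^d$ and over spheres carry the factor $4\pi/|\mathbb S^{d-1}|$, which is $1$ when $d=3$. Thus $\int F(|x|)\dd x=4\pi\int_0^\infty F(y)y^{d-1}\dd y$. Primes on $M$ and $R$ denote derivatives in $\kappa$.

\subsection{The steady family and the radial operator}

Let $\rho_*$, with enclosed mass $m_*$, be the solution with $\rho_*(0)=1$ of
\begin{equation}\label{E:hydro}
(\rho^\gamma)'=-y^{1-d}\rho\,m,\qquad m(y)=4\pi\int_0^ys^{d-1}\rho(s)\dd s .
\end{equation}
It is analytic in $y^2$ where it is positive, and decreases to $0$ at a finite or infinite radius. The function $\rho_\kappa(y)=\kappa\rho_*(\kappa^by)$ also solves~\eqref{E:hydro}, and we denote its enclosed mass by $m_\kappa$. The star is $\bar\rho_\kappa=\rho_\kappa\mathbf 1_{[0,R_\kappa]}$, where $\rho_\kappa(R_\kappa)=1$. Hence
\begin{equation}\label{E:RM}
R_\kappa=\kappa^{-b}S,\qquad M_\kappa=\kappa^{-a}m_*(S),\qquad\text{where}\quad\rho_*(S)=1/\kappa .
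\end{equation}
These facts are in~\cite{Lam1} and~\cite[Lemmas~2.3 and~3.2]{Lam3}. We put $\Gamma_\kappa(y)=y^{-d}m_\kappa(y)$, which is positive and analytic in $(\kappa,y^2)$. We often drop the subscript $\kappa$.

Radial displacements $y\chi(y)$ are governed by the operator
\begin{equation}\label{E:L}
\cL\chi=-\frac{\gamma}{y^{d+1}\bar\rho}\bigl(\bar\rho^\gamma y^{d+1}\chi'\bigr)'-2a\Gamma\chi,
\qquad d\chi(R)+R\chi'(R)=0,
\end{equation}
in $L_\kappa=L^2([0,R],y^{d+1}\bar\rho)$. Its quadratic form, on $H_\kappa=H^1([0,R],y^{d+1}\bar\rho)$, is
\begin{equation}\label{E:form}
\ip{\cL\chi}{\chi}=\int_0^R\bigl(\gamma\bar\rho^\gamma\chi'^2-2a\Gamma\bar\rho\chi^2\bigr)y^{d+1}\dd y+d\gamma R^d\chi(R)^2 .
\end{equation}
We use the following results of Lam.

\begin{proposition}[{\cite[Theorem~2.7, Lemmas~3.4, 3.8, 3.9, Proposition~3.7]{Lam3}}]\label{P:Lam}\leavevmode
\begin{enumerate}[(i)]
\item The spectrum of $\cL$ consists of eigenvalues $\mu_1\le\mu_2\le\dots\to\infty$, and $n^u(\kappa)$ is the number of negative ones. Zero is an eigenvalue if and only if $M'(\kappa)=0$.
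\item The count $n^u$ vanishes near $\kappa=1$ and is constant on intervals where $M'\ne0$. If $M'(\kappa_0)=0$ and $\kappa\neq\kappa_0$ is close to $\kappa_0$, then $n^u(\kappa)-n^u(\kappa_0)$ equals $1$ when $M'(\kappa)R'(\kappa)>0$, and $0$ when $M'(\kappa)R'(\kappa)<0$.
\item If $\gamma_\sharp\le\gamma<\gamma_*$, then $M_\kappa\to0$ as $\kappa\to1$ and as $\kappa\to\infty$.
\item If $\gamma<\gamma_\sharp$, then $\rho_*>0$ everywhere, and $y^{1/b}\rho_*(y)$ and $y^{1/b-d}m_*(y)$ tend to positive limits as $y\to\infty$, with error $O(y^{-\epsilon})$ for some $\epsilon>0$.
\end{enumerate}
\end{proposition}

We may view $\cL$ as a uniformly elliptic operator with smooth coefficients, acting on radial functions on the ball of radius $R$ in $\R^{d+2}$. Hence $\mu_1$ is simple, and its eigenfunction $\chi_1$ can be taken smooth and positive on $[0,R]$. We normalise it by $\|\chi_1\|_{L_\kappa}=1$.

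\subsection{The exact growing-mode count}

\begin{theorem}[Exact count]\label{T:count}
Let $d\ge3$ and $\gamma\in[1,2)$.
\begin{enumerate}[(i)]
\item At every critical point of the mass,
\begin{equation}\label{E:bend}
\kappa\frac{M''}{M}=2(d-1)a\,\frac{R'}{R}\ne0 .
\end{equation}
The critical points form an empty, finite or infinite sequence $\kappa_1<\kappa_2<\cdots$, and
\begin{equation}\label{E:count}
n^u(\kappa)=\#\{n:\kappa_n<\kappa\}\qquad\text{for every }\kappa>1 .
\end{equation}
\item The number of critical points is as follows.
\begin{enumerate}[(a)]
\item If $\gamma\ge\gamma_*$ there is none.
\item If $\gamma_\sharp\le\gamma<\gamma_*$ there is exactly one.
\item If $\gJL<\gamma<\gamma_\sharp$ there are infinitely many, and for some $c=c(d,\gamma)$,
\[
\ln\kappa_n=\frac{4\pi n}{\sqrt{-\cD}}+c+o(1)\qquad\text{as }n\to\infty .
\]
\item If $\gamma\le\gJL$ there is none. In fact $M'>0$ and $R'>0$ for all $\kappa>1$.
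\end{enumerate}
\end{enumerate}
\end{theorem}

Case (a), the endpoint $\gamma=\gamma_\sharp$ of (b), and the existence of infinitely many critical points in (c) are already in~\cite{Lam3}. For $d=3$ every growing mode is radial~\cite[Corollary~2.10]{Lam3}, so~\eqref{E:count} then counts all growing modes. We set $\kappa_1=\infty$ in cases (a) and (d). By Proposition~\ref{P:Lam}(i) and~\eqref{E:count},
\begin{equation}\label{E:mu1}
\mu_1>0\ \text{ if }\kappa<\kappa_1,\qquad \mu_1=0\ \text{ if }\kappa=\kappa_1,\qquad\mu_1<0\ \text{ if }\kappa>\kappa_1 .
\end{equation}

\subsection{The nonlinear turning point principle}

Define the internal energy density and the total energy by
\[
A(\rho)=\int_1^{\max(\rho,1)}(\rho-s)\gamma s^{\gamma-2}\dd s,\qquad
E(\rho,\bu)=\int\Bigl(\frac12\rho|\bu|^2+A(\rho)-\frac1{8\pi}|\nabla\phi|^2\Bigr)\dd x .
\]
Thus $A=0$ on $[0,1]$, and $\rho A'-A=\rho^\gamma-1$ for $\rho\ge1$.

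\begin{definition}[Admissible solutions]\label{D:adm}
A classical or weak solution $(\rho,\bu)$ on $[0,T)$, $T\le\infty$, with $\rho\ge0$, is \emph{admissible} if
\begin{enumerate}[(i)]
\item $\rho$, $A(\rho)$ and $\rho|\bu|^2$ are integrable at each time, and $\nabla\phi\in C([0,T);L^2(\R^d))$;
\item $\int\rho(t)\dd x$ is constant, and $E(t)\le E(0)$ for all $t\in[0,T)$.
\end{enumerate}
\end{definition}

Only these two properties are used, so the precise notion of weak solution does not matter. Classical solutions with $p\ge0$ at $t=0$ are admissible. Indeed, they conserve the energy in which $A(\rho)$ is replaced on $\Omega(t)$ by $\int_1^\rho(\rho-s)\gamma s^{\gamma-2}\dd s$. This quantity is at least $A(\rho)$, with equality when $\rho\ge1$.

Let $\bar\phi$ be the potential of the star, and let $\bar h=\bar\phi(R)-\bar\phi$ on $\R^d$. Following~\cite{Rein,LWZ}, we put
\[
\cI(\rho)=\int\bigl(A(\rho)-A(\bar\rho)-\bar h\,(\rho-\bar\rho)\bigr)\dd x,\qquad
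\cG(\rho)=\frac1{8\pi}\int|\nabla\phi-\nabla\bar\phi|^2\dd x .
\]
Writing $\rho^z=\rho(\cdot+z)$, we measure the distance to the translates of the star by
\[
\dist(\rho,\bu)=\frac12\int\rho|\bu|^2\dd x+\inf_{z\in\R^d}\bigl(\cI(\rho^z)+\cG(\rho^z)\bigr).
\]
The integrand of $\cI$ is non-negative, and $\cI$ controls $\rho-\bar\rho$ in $L^1\cap L^\gamma$ (Lemma~\ref{L:decomp}). Conversely, $\cI+\cG\to0$ if $\rho\to\bar\rho$ in $L^1$ with $\rho$ bounded. In particular the perturbation may move the surface and change the mass.

\begin{theorem}[Nonlinear stability]\label{T:stab}
Let $1<\kappa<\kappa_1$. If $\gamma<\gamma_\sharp$, fix $q\in(d(2-\gamma)/2,\infty]$ and $L<\infty$, and consider only densities with
\begin{equation}\label{E:Lq}
\|\rho\|_{L^q}\le L
\end{equation}
at all times. No such bound is imposed if $\gamma\ge\gamma_\sharp$. There are $\delta_0,C>0$ such that every admissible solution on $[0,T)$ with $\dist(\rho(0),\bu(0))\le\delta_0$ satisfies
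\[
\dist(\rho(t),\bu(t))\le C\,\dist(\rho(0),\bu(0))\qquad\text{for all }t\in[0,T).
\]
The constants depend only on $d,\gamma,\kappa$ and, when $\gamma<\gamma_\sharp$, on $q$ and $L$.
\end{theorem}

For a spherically symmetric solution of mass $M_\kappa$, let $\eta(t,y)$, $0\le y\le R_\kappa$, be the radius of the sphere that encloses the mass $m_\kappa(y)$. The star itself is $\eta=y$.

\begin{theorem}[Nonlinear instability]\label{T:inst}
Let $\kappa_1\le\kappa<\infty$. There is a smooth spherically symmetric solution of the free boundary problem~\eqref{E:EP} on an interval $(-\infty,t_0]$, with mass $M_\kappa$ and positive interior pressure, such that $\eta/y-1$ and all its derivatives tend to $0$ uniformly as $t\to-\infty$. It has the following asymptotics.
\begin{enumerate}[(i)]
\item If $\kappa>\kappa_1$ and $\lambda=\sqrt{-\mu_1}$, then, for either prescribed sign,
\[
\eta(t,y)/y=1\pm e^{\lambda t}\chi_1(y)+O(e^{2\lambda t}).
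\]
\item If $\kappa=\kappa_1$, then, for some $c=c(d,\gamma)>0$,
\[
\eta(t,y)/y=1-c\,t^{-2}\chi_1(y)+O(|t|^{-7/2}).
\]
\end{enumerate}
\end{theorem}

Call the star \emph{nonlinearly stable} if for all $\epsilon>0$ and $L>\kappa$ there is $\delta>0$ with the following property: every admissible solution with $\rho\le L$ which starts with $\dist\le\delta$ keeps $\dist\le\epsilon$.

\begin{corollary}[Nonlinear turning point principle]\label{C:main}
For all $d\ge3$ and $\gamma\in[1,2)$, the liquid Lane--Emden star is nonlinearly stable if and only if $\kappa<\kappa_1$. It has no radial growing mode if and only if $\kappa\le\kappa_1$. When $\gamma\ge\gamma_\sharp$, the restriction $\rho\le L$ can be dropped from the definition of stability.
\end{corollary}

\section{Proof of results}

Section~\ref{S:count} proves the linear theorem. Sections~\ref{S:stab} and~\ref{S:inst} are independent of each other. They use Theorem~\ref{T:count} only through~\eqref{E:mu1} and the inequality $M''(\kappa_1)<0$.

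\subsection{Proof of Theorem~\ref{T:count}}\label{S:count}

We parametrise the family by $\tau=\ln S$, with $S$ as in~\eqref{E:RM}, and write a dot for $\mathrm d/\mathrm d\tau$. The Milne variables are
\[
U=\frac{Sm_*'(S)}{m_*(S)}=\frac{4\pi S^d\rho_*}{m_*}>0,\qquad
V=-\frac{S\rho_*'(S)}{\rho_*(S)}=\frac{m_*}{\gamma S^{d-2}\rho_*^{\gamma-1}}>0 .
\]
Logarithmic differentiation gives
\begin{equation}\label{E:UV}
\dot U=U(d-U-V),\qquad\dot V=V\bigl(U-(d-2)+(\gamma-1)V\bigr),
\end{equation}
and $(U,V)\to(d,0)$ as $\tau\to-\infty$. Since $\dot\kappa=V\kappa>0$, formula~\eqref{E:RM} yields
\begin{equation}\label{E:XY}
X:=\frac{\dot M}{M}=U-aV,\qquad Y:=\frac{\dot R}{R}=1-bV .
\end{equation}
The critical points of the mass are thus the zeros of $X$.

\begin{lemma}[Transversality]\label{L:trans}
We have
\begin{equation}\label{E:lin}
\begin{pmatrix}\dot X\\\dot Y\end{pmatrix}
=\begin{pmatrix}-(U+aV)&dU+(d-2)aV\\-bV&(d-2)bV\end{pmatrix}\begin{pmatrix}X\\Y\end{pmatrix}.
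\end{equation}
If $X$ has a zero, then $a>0$, and at that zero $\dot X=2(d-1)aVY\ne0$.
\end{lemma}

\begin{proof}
Since $a=db-1$ and $\gamma=2-2b$, the two brackets in~\eqref{E:UV} equal $dY-X$ and $X-(d-2)Y$. This gives~\eqref{E:lin}. The vector $(X,Y)$ solves a linear system and tends to $(d,1)$ as $\tau\to-\infty$, so it never vanishes. At a zero of $X$ we therefore have $Y\ne0$. We also have $U=aV$ there, and the remaining claims follow.
\end{proof}

\begin{lemma}[At most one turning point]\label{L:one}
If $\gamma_\sharp\le\gamma<\gamma_*$, then $X$ has at most one zero.
\end{lemma}

\begin{proof}
Put $g=\frac{(d-2)\gamma}{2(\gamma-1)}$. The hypothesis is equivalent to $d-1<g\le d$. The logarithmic derivative of $m_*\rho_*^{\gamma-1}$ is $U-(\gamma-1)V$, so~\eqref{E:UV} gives the Pohozaev identity in the form
\[
\frac{\mathrm d}{\mathrm d\tau}\Bigl[m_*\rho_*^{\gamma-1}\Bigl(U+\frac\gamma2V-g\Bigr)\Bigr]=(d-g)\,m_*\rho_*^{\gamma-1}U\ge0 .
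\]
The square bracket tends to $0$ as $\tau\to-\infty$. Hence $U+\frac\gamma2V\ge g>d-1$ throughout. At a zero of $X$ the left side equals $(a+\frac\gamma2)V=(d-1)bV$, so $Y<0$. By Lemma~\ref{L:trans}, $\dot X<0$ at every zero of $X$, and there cannot be two of them.
\end{proof}

For the remaining cases put $k=1/b$ and $U_*=d-k=a/b$. Then
\begin{equation}\label{E:disc}
\frac{k^2\cD}4=(d-2)^2-4kU_*=4\Bigl(k-\frac d2\Bigr)^2-4(d-1).
\end{equation}
The conditions $\gamma<\gamma_\sharp$ and $\gamma\le\gJL$ read $k<\frac d2+1$ and $k\le\frac d2-\sqrt{d-1}$. So for $\gamma<\gamma_\sharp$ we have $\cD\ge0$ exactly when $\gamma\le\gJL$.

In the next lemma, the inequality $Y>0$ is the infinitesimal form of the Joseph--Lundgren ordering of the profiles~\cite{JL}. We include a proof.

\begin{lemma}[The node regime]\label{L:node}
If $\gamma\le\gJL$, then $X>0$ and $Y>0$ for all $\tau$.
\end{lemma}

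\begin{proof}
Let $(-\infty,\tau_0)$ be the maximal interval on which $Y>0$. On it $0<Y<1$, and we set $W=X/Y$. Inserting $U=WY+U_*(1-Y)$ and $bV=1-Y$ in~\eqref{E:lin}, we find
\[
\dot W=YW(d-W)+(1-Y)P(W),\qquad P(W)=W^2-(d-2+2U_*)W+2(d-1)U_* .
\]
Let $W_0=U_*+\frac{d-2}2$. Then $W_0\ge d+\sqrt{d-1}-1>d$, and $P(W_0)=-k^2\cD/16\le0$. Also $P(0)>0$. Thus $\dot W>0$ when $W=0$, and $\dot W<0$ when $W=W_0$. Since $W\to d$ as $\tau\to-\infty$, we get $0<W<W_0$ on $(-\infty,\tau_0)$. Consequently $\dot Y/Y=-(1-Y)(W-d+2)$ is bounded, so $Y$ cannot reach $0$ at a finite time. Hence $\tau_0=\infty$ and $X=WY>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
\emph{Part (i).} At a critical point, $\dot X=V^2\kappa^2M''/M$ and $Y=V\kappa R'/R$. So~\eqref{E:bend} is Lemma~\ref{L:trans}. The zeros of $X$ are simple and $X\to d$ as $\tau\to-\infty$, so they can be listed in increasing order. The first one, if it exists, has $M''(\kappa_1)<0$.

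Since $a>0$, formula~\eqref{E:bend} gives $M''R'>0$ at each $\kappa_n$. Therefore $M'R'$ has the sign of $\kappa-\kappa_n$ near $\kappa_n$. By Proposition~\ref{P:Lam}(ii), $n^u$ is continuous from the left at $\kappa_n$ and increases by one just after it. This proves~\eqref{E:count}.

\emph{Part (ii).} In case (a) we have $a\le0$, so $X>0$. Case (b) follows from Lemma~\ref{L:one} and Proposition~\ref{P:Lam}(iii). Case (d) is Lemma~\ref{L:node}.

In case (c), Proposition~\ref{P:Lam}(iv) shows that $\ln\kappa=k\tau+\mathrm{const}+o(1)$. It also shows that $(U,V)$ converges exponentially fast to a point with positive coordinates. That point is a rest point of~\eqref{E:UV}, so it is $(U_*,k)$. The matrix in~\eqref{E:lin} is therefore $B_\infty+O(e^{-\epsilon\tau})$, where
\[
B_\infty=\begin{pmatrix}-2U_*&2(d-1)U_*\\-1&d-2\end{pmatrix}.
\]
By~\eqref{E:disc}, $B_\infty$ has eigenvalues $\alpha\pm i\beta$ with $\beta=k\sqrt{-\cD}/4$. Since $e^{\tau(B_\infty-\alpha)}$ is bounded for $\tau\in\R$, the vector $\mathbf w=e^{-\tau B_\infty}(X,Y)^{\mathsf T}$ satisfies $|\dot{\mathbf w}|\lesssim e^{-\epsilon\tau}|\mathbf w|$. It therefore has a non-zero limit. It follows that, for some $C\ne0$ and $\theta\in\R$,
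\[
e^{-\alpha\tau}X=C\sin(\beta\tau+\theta)+o(1),\qquad
\frac{\mathrm d}{\mathrm d\tau}(e^{-\alpha\tau}X)=C\beta\cos(\beta\tau+\theta)+o(1).
\]
So the $n$-th zero of $X$ is $\pi n/\beta+\mathrm{const}+o(1)$. As $k\pi/\beta=4\pi/\sqrt{-\cD}$, this proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{T:stab}}\label{S:stab}

Fix $\kappa<\kappa_1$. Let $B\subset\R^d$ be the ball of radius $R$, and write $y=|x|$ and $\omega(y)=\bar\phi'(y)>0$. Thus $\omega=y^{1-d}m$ in $B$ and $\omega=y^{1-d}M$ outside. By~\eqref{E:hydro}, $\gamma\bar\rho^{\gamma-2}\bar\rho'=-\omega$ in $B$. Hence $\bar h=A'(\bar\rho)>0$ in $B$, $\bar h<0$ outside $\bar B$, and
\begin{equation}\label{E:hbar}
|\bar h|\gtrsim\min(1,|y-R|),\qquad|\bar h|=\omega(R)|y-R|+O(|y-R|^2).
\end{equation}

For $\sigma\in\dot H^{-1}(\R^d)$ let $\phi_\sigma\in\dot H^1$ solve $\Delta\phi_\sigma=4\pi\sigma$, and put $\|\sigma\|_G^2=\frac1{4\pi}\int|\nabla\phi_\sigma|^2$. Then $\cG(\rho)=\frac12\|\rho-\bar\rho\|_G^2$, and $\|\sigma\|_G\lesssim\|\sigma\|_{L^{\gamma_\sharp}}$ by the Sobolev inequality.

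Let $\bX$ be the Hilbert space of signed measures $\nu=f\dd x+g\dd S$, with $f\in L^2(B)$ and $g\in L^2(\partial B)$, normed by
\[
\|\nu\|_\bX^2=\int_B\gamma\bar\rho^{\gamma-2}f^2\dd x+\omega(R)\int_{\partial B}g^2\dd S .
\]
The restriction map $\dot H^1\to L^2(B)\times L^2(\partial B)$ is compact, so $\bX$ embeds compactly in $\dot H^{-1}$. The second variation of the energy is $Q(\nu)=\|\nu\|_\bX^2-\|\nu\|_G^2$.

The first step is the positivity of $Q$. Its non-radial part is a liquid version of the Antonov--Lebovitz theorem; compare~\cite{LZ}, and~\cite{Lam2} for the liquid stars with $d=3$.

\begin{lemma}[Second variation]\label{L:Q}
There are $c\in(0,1)$ and $C$ such that, for all $\nu\in\bX$,
\[
\|\nu\|_G^2\le(1-c)\|\nu\|_\bX^2+C\Bigl|\int\dd\nu\Bigr|^2+C\Bigl|\int x\dd\nu\Bigr|^2 .
\]
\end{lemma}

\begin{proof}
If the inequality fails for $c=1/n$ and $C=n$, for every $n$, normalise the counterexamples in $\bX$ and take a weak limit $\nu$. By compactness, $\|\nu\|_G\ge1\ge\|\nu\|_\bX$, and the mass and first moment of $\nu$ vanish. So it suffices to show that $Q(\nu)>0$ for every $\nu\ne0$ with zero mass and zero first moment. Radial measures are orthogonal, in both norms, to measures with zero spherical means. We may therefore treat the two classes separately.

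\emph{Step 1: radial measures.} Let $\nu$ be radial with zero mass, and set
\[
\chi(y)=-\frac1{y^d\bar\rho(y)}\int_0^ys^{d-1}f(s)\dd s,\qquad\xi=y\chi .
\]
Then $f=-\bar\rho(d\chi+y\chi')-\bar\rho'\xi$, $g=\xi(R)$ and $\phi_\nu'=-4\pi\bar\rho\xi\mathbf 1_B$. By Hardy's inequality, $\nu\mapsto\chi$ is an isomorphism from these measures onto $H_\kappa$. In the following computation we may thus assume that $\chi$ is smooth. We have
\begin{align*}
\frac{Q(\nu)}{4\pi}
&=\int_0^R\Bigl[\gamma\bar\rho^\gamma(d\chi+y\chi')^2y^{d-1}-2m\bar\rho\xi\Bigl(\xi'+\frac{d-1}y\xi\Bigr)-(m\bar\rho)'\xi^2\Bigr]\dd y+M\xi(R)^2\\
&=\int_0^R\Bigl[\gamma\bar\rho^\gamma\bigl(y^{d+1}\chi'^2+d(y^d\chi^2)'\bigr)-2(d-1)\Gamma\bar\rho\chi^2y^{d+1}\Bigr]\dd y
=\ip{\cL\chi}{\chi}.
\end{align*}
In the second line the integral of $-(m\bar\rho\xi^2)'$ has cancelled the surface term. The last equality is an integration by parts, using $(\bar\rho^\gamma)'=-y\Gamma\bar\rho$. By~\eqref{E:mu1}, $Q(\nu)>0$ unless $\nu=0$.

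\emph{Step 2: measures with zero spherical means.} Differentiating $\omega'+(d-1)\omega/y=4\pi\bar\rho$ gives, in distributions on $(0,\infty)$,
\[
-\omega''-\frac{d-1}y\omega'+\frac{d-1}{y^2}\omega=\frac{4\pi\omega}{\gamma\bar\rho^{\gamma-2}}\mathbf 1_{y<R}+4\pi\delta_R .
\]
For $w\in\dot H^1$ put
\[
N(w)=\int_B\frac{w^2}{\gamma\bar\rho^{\gamma-2}}\dd x+\frac1{\omega(R)}\int_{\partial B}w^2\dd S .
\]
Multiplying the equation for $\omega$ by $w^2/\omega$ and integrating along rays, we obtain
\begin{equation}\label{E:gs}
\int\Bigl(|\partial_yw|^2+\frac{d-1}{y^2}w^2\Bigr)\dd x-4\pi N(w)=\int\Bigl|\partial_yw-\frac{\omega'}{\omega}w\Bigr|^2\dd x
\end{equation}
for $w\in C_c^\infty(\R^d\setminus\{0\})$. Since $|\omega'/\omega|\lesssim1/y$, Hardy's inequality and density extend~\eqref{E:gs} to $\dot H^1$.

If $w$ has zero spherical means, then~\eqref{E:gs} and the Poincar\'e inequality on $\mathbb S^{d-1}$ give $4\pi N(w)\le\int|\nabla w|^2$. Equality forces $w/\omega$ to be independent of $y$ and a spherical harmonic of degree one. That is, $w=e\cdot\nabla\bar\phi$ for some $e\in\R^d$. Taking $w=\phi_\nu$, we get
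\[
\|\nu\|_G^2=-\int w\dd\nu\le\|\nu\|_\bX N(w)^{1/2}\le\|\nu\|_\bX\|\nu\|_G .
\]
So $Q(\nu)\ge0$, and $Q(\nu)=0$ only if $\nu=e\cdot\nabla\bar\rho$ as a distribution on $\R^d$. The first moment of this measure is $-Me$, which vanishes only if $\nu=0$.
\end{proof}

Because of the density jump, the energy has no Taylor expansion in the variable $\rho$. The next lemma takes its place.

\begin{lemma}[Bulk--surface decomposition]\label{L:decomp}
The integrand of $\cI$ is non-negative, and there are $\epsilon_0,\beta>0$ with the following property. Let $\rho\ge0$ satisfy $\cI(\rho)=\epsilon^2\le\epsilon_0^2$, and also~\eqref{E:Lq} if $\gamma<\gamma_\sharp$. Then $\sigma=\rho-\bar\rho$ satisfies $\|\sigma\|_{L^1}+\|\sigma\|_{L^\gamma}^\gamma\lesssim\epsilon$, and there is $\nu\in\bX$ with
\[
\|\nu\|_\bX^2\le2(1+C\epsilon^\beta)\epsilon^2,\qquad
\|\sigma-\nu\|_G+\Bigl|\int\sigma\dd x-\int\dd\nu\Bigr|\le C\epsilon^{1+\beta}.
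\]
\end{lemma}

\begin{proof}
Put $\hat\rho=\max(\bar\rho,1)$, and split $\sigma=\sigma^{\rm b}+\sigma^{\rm s}$, where
\[
\sigma^{\rm b}=\max(\rho,1)-\hat\rho,\qquad\sigma^{\rm s}=\min(\rho,1)-\min(\bar\rho,1).
\]
In $B$ we have $-1\le\sigma^{\rm s}\le0$. Outside $B$ we have $0\le\sigma^{\rm s}\le1$ and $\sigma^{\rm b}\ge0$. The integrand of $\cI$ equals
\begin{equation}\label{E:split}
D+|\bar h||\sigma^{\rm s}|+|\bar h|\sigma^{\rm b}\mathbf 1_{B^c},
\end{equation}
where, since $A''$ is decreasing on $(1,\infty)$,
\begin{equation}\label{E:D}
D:=A(\hat\rho+\sigma^{\rm b})-A(\hat\rho)-A'(\hat\rho)\sigma^{\rm b}\ge\frac\gamma2\bigl(\hat\rho+|\sigma^{\rm b}|\bigr)^{\gamma-2}|\sigma^{\rm b}|^2 .
\end{equation}
This proves non-negativity. It also shows that $\sigma=0$ if $\epsilon=0$, so we assume $\epsilon>0$. Set
\[
\delta=\epsilon^{2/(d+2)},\qquad\Sigma=\{|y-R|<\delta\},\qquad f=\sigma^{\rm b}\mathbf 1_{B\cap\{|\sigma^{\rm b}|\le\delta\}},\qquad r=\sigma-f-\sigma^{\rm s}\mathbf 1_\Sigma .
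\]

\emph{Step 1: the remainder.} We claim that $\|r\|_{L^1}+\|r\|_{L^{\gamma_\sharp}}\lesssim\epsilon^{1+\beta}$ for some $\beta>0$. Write $r=r_1+r_2+r_3$ as follows.

Let $r_1=\sigma^{\rm b}\mathbf 1_{\{|\sigma^{\rm b}|>1\}}$. By~\eqref{E:D}, $\int|r_1|\le\int|r_1|^\gamma\lesssim\epsilon^2$. If $\gamma\ge\gamma_\sharp$, this gives $\|r_1\|_{L^{\gamma_\sharp}}\lesssim\epsilon^{2/\gamma_\sharp}=\epsilon^{1+2/d}$. If $\gamma<\gamma_\sharp$, define $\theta\in(0,1)$ by $1/\gamma_\sharp=\theta/\gamma+(1-\theta)/q$. Since $|r_1|\le|\sigma|$, H\"older's inequality and~\eqref{E:Lq} give $\|r_1\|_{L^{\gamma_\sharp}}\lesssim\epsilon^{2\theta/\gamma}$. The condition $q>d(2-\gamma)/2$ says exactly that $2\theta/\gamma>1$.

Let $r_2$ be the restriction of $\sigma^{\rm b}$ to $(\Sigma\setminus B)\cap\{|\sigma^{\rm b}|\le\delta\}$. This set has measure $O(\delta)$, and $\|r_2\|_{L^2}\lesssim\epsilon$. Hence $\|r_2\|_{L^1}+\|r_2\|_{L^{\gamma_\sharp}}\lesssim\delta^{1/d}\epsilon$.

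The rest, $r_3$, is the sum of $\sigma^{\rm s}\mathbf 1_{\Sigma^c}$, of $\sigma^{\rm b}\mathbf 1_{\{\delta<|\sigma^{\rm b}|\le1\}}$, and of the restriction of $\sigma^{\rm b}$ to $(B\cup\Sigma)^c\cap\{|\sigma^{\rm b}|\le\delta\}$. By~\eqref{E:hbar}, \eqref{E:split} and~\eqref{E:D},
\[
\|r_3\|_{L^1}\lesssim\epsilon^2/\delta=\epsilon^{2(d+1)/(d+2)}.
\]
As $|r_3|\le2$, we get $\|r_3\|_{L^{\gamma_\sharp}}\lesssim\epsilon^{1+1/d}$. This proves the claim.

\emph{Step 2: the surface layer.} For $\mathbf n\in\mathbb S^{d-1}$ define
\[
g(R\mathbf n)=\int_{R-\delta}^{R+\delta}\sigma^{\rm s}(y\mathbf n)\Bigl(\frac yR\Bigr)^{d-1}\dd y,\qquad
g_\pm(R\mathbf n)=\int_0^\delta|\sigma^{\rm s}((R\pm s)\mathbf n)|\dd s .
\]
Then $g\dd S$ and $\sigma^{\rm s}\mathbf 1_\Sigma$ have the same mass. Since $\sigma^{\rm s}$ has opposite signs on the two sides of $\partial B$, we have $|g|\le(1+C\delta)\max(g_+,g_-)$. Since $|\sigma^{\rm s}|\le1$, we also have $\int_0^\delta s|\sigma^{\rm s}((R\pm s)\mathbf n)|\dd s\ge g_\pm^2/2$. With~\eqref{E:hbar} this gives
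\begin{equation}\label{E:bath}
\int_\Sigma|\bar h||\sigma^{\rm s}|\dd x\ge(1-C\delta)\frac{\omega(R)}2\int_{\partial B}(g_+^2+g_-^2)\dd S\ge(1-C'\delta)\frac{\omega(R)}2\int_{\partial B}g^2\dd S .
\end{equation}
In particular $\|g_\pm\|_{L^2(\partial B)}\lesssim\epsilon$. For $w\in C_c^\infty(\R^d)$ and $|y-R|<\delta$,
\[
|w(y\mathbf n)-w(R\mathbf n)|\le\delta^{1/2}\Bigl(\int_{R-\delta}^{R+\delta}|\nabla w(s\mathbf n)|^2\dd s\Bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality on the sphere now gives
\[
\Bigl|\int_\Sigma\sigma^{\rm s}w\dd x-\int_{\partial B}gw\dd S\Bigr|\lesssim\delta^{1/2}\|g_++g_-\|_{L^2(\partial B)}\|\nabla w\|_{L^2}.
\]
Hence $\|\sigma^{\rm s}\mathbf 1_\Sigma-g\dd S\|_G\lesssim\delta^{1/2}\epsilon$.

\emph{Step 3: conclusion.} Take $\nu=f\dd x+g\dd S$. By~\eqref{E:D}, $\int D\ge\frac{1-\delta}2\int_B\gamma\bar\rho^{\gamma-2}f^2$. Adding~\eqref{E:bath} gives the bound on $\|\nu\|_\bX$. Steps 1 and 2 give the bounds on $\sigma-\nu$, after decreasing $\beta$. Finally, $f$, $r$ and $\sigma^{\rm s}\mathbf 1_\Sigma$ are all $O(\epsilon)$ in $L^1$, and $|\sigma|^\gamma\lesssim|\sigma|+|r_1|^\gamma$.
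\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
\emph{Step 1: coercivity.} Fix $\vartheta\in C_c^\infty(\R^d;\R^d)$ with $\vartheta(x)=x$ for $|x|\le2R$. Let $\rho$ and $\nu$ be as in Lemma~\ref{L:decomp}, and suppose that $\int\rho\vartheta\dd x=0$. Then $\int\sigma\vartheta\dd x=0$, so $|\int x\dd\nu|\lesssim\|\sigma-\nu\|_G\lesssim\epsilon^{1+\beta}$. Lemmas~\ref{L:Q} and~\ref{L:decomp} give
\[
\|\sigma\|_G^2\le2(1-c)\epsilon^2+C\Bigl(\int\sigma\dd x\Bigr)^2+C\epsilon^{2+\beta}.
\]
After decreasing $\epsilon_0$, we conclude that
\begin{equation}\label{E:coer}
\cG(\rho)\le\Bigl(1-\frac c2\Bigr)\cI(\rho)+C\Bigl(\int\rho\dd x-M\Bigr)^2 .
\end{equation}

\emph{Step 2: conserved quantities.} Let $K=\frac12\int\rho|\bu|^2$. Expanding the gravitational energy about $\bar\phi$ gives, for every $z\in\R^d$,
\[
E(\rho,\bu)-E(\bar\rho,0)-\bar\phi(R)\Bigl(\int\rho\dd x-M\Bigr)=K+\cI(\rho^z)-\cG(\rho^z).
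\]
The left side does not depend on $z$, and along an admissible solution it is at most its initial value. Write $\dist(t)=\dist(\rho(t),\bu(t))$. For all $t$ and $z$ we obtain
\begin{equation}\label{E:cons}
K(t)+\cI(\rho^z(t))-\cG(\rho^z(t))\le\dist(0),\qquad\Bigl(\int\rho(t)\dd x-M\Bigr)^2\le C\dist(0).
\end{equation}
The second bound is the $L^1$ estimate of Lemma~\ref{L:decomp} at time $0$.

\emph{Step 3: choice of the centre.} The function $G(t)=\inf_z\cG(\rho^z(t))$ is continuous, by Definition~\ref{D:adm}(i). Suppose that $G(t)<\delta_1$ at some time, where $\delta_1$ is a small constant. After a translation, $\cG(\rho(t))<\delta_1$. For $|z|\le R$,
\[
\int\rho^z\vartheta\dd x=-Mz+\int\sigma(x)\vartheta(x-z)\dd x .
\]
The last integral is continuous in $z$ and is $O(\delta_1^{1/2})$. By Brouwer's theorem the right side vanishes for some $z=O(\delta_1^{1/2})$. Since $\|\bar\rho^z-\bar\rho\|_G\lesssim|z|$, we have $\cG(\rho^z)\le C\delta_1$ for this $z$.

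If $\delta_0$ and $\delta_1$ are small, \eqref{E:cons} now gives $\cI(\rho^z)\le\epsilon_0^2$. So~\eqref{E:coer} applies to $\rho^z$. Together with~\eqref{E:cons} it yields $K+\cI(\rho^z)\le C\dist(0)$, and then $\cG(\rho^z)\le C\dist(0)$. We have shown that
\[
G(t)<\delta_1\quad\Longrightarrow\quad G(t)\le\dist(t)\le C_1\dist(0),
\]
for some $C_1\ge1$. If $\delta_0\le\delta_1/(2C_1)$, continuity gives $G(t)\le\delta_1/2$ on all of $[0,T)$. The theorem follows.
\end{proof}

\begin{remark}[The exponent in~\eqref{E:Lq}]
For $\gamma<\gamma_\sharp$, inequality~\eqref{E:coer} is false if $q<db=d(2-\gamma)/2$. To see this, take $\sigma=\Lambda\mathbf 1_{\{y<\ell\}}$ with $\ell=\Lambda^{-b}\ln\Lambda$, and let $\Lambda\to\infty$. Then $\|\sigma\|_{L^q}\to0$. Since $\gamma<db$, we also have $\cI\lesssim\Lambda^\gamma\ell^d\ln\Lambda\to0$. But $\cG$ is a constant multiple of $\Lambda^2\ell^{d+2}$, so $\cG/(\cI+(\int\sigma)^2)\to\infty$. The threshold for $q$ is thus sharp for the energy inequality on which the proof rests. We do not claim that~\eqref{E:Lq} is necessary for the dynamics.
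\end{remark}

\subsection{Proof of Theorem~\ref{T:inst}}\label{S:inst}

Fix $\kappa\ge\kappa_1$, so that $\mu_1\le0$. In spherical symmetry the density at radius $\eta(t,y)$ is $\bar\rho(y)/J$, where $J=(\eta/y)^{d-1}\eta'$. The free boundary problem becomes
\begin{equation}\label{E:lag}
\eta_{tt}+\frac{(\eta/y)^{d-1}}{\bar\rho}\bigl(\bar\rho^\gamma J^{-\gamma}\bigr)'+\frac{m(y)}{\eta^{d-1}}=0,\qquad J(t,R)=1 .
\end{equation}
We take as unknown the relative change $\zeta$ of the enclosed volume:
\[
\eta^d=y^d(1+\zeta),\qquad\text{so that}\qquad J=1+\zeta+\frac{y\zeta'}d .
\]
The condition $J(t,R)=1$ is then exactly the linear Robin condition in~\eqref{E:L}.

Let $\Delta_*=\partial_y^2+\frac{d+1}y\partial_y$ be the radial Laplacian of $\R^{d+2}$. Since $J'=\frac yd\Delta_*\zeta$,
\begin{equation}\label{E:pgrad}
\bigl(\bar\rho^\gamma J^{-\gamma}\bigr)'=-y\bar\rho\Bigl(\Gamma J^{-\gamma}+\frac\gamma d\bar\rho^{\gamma-1}J^{-\gamma-1}\Delta_*\zeta\Bigr).
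\end{equation}
Multiplying~\eqref{E:lag} by $d(1+\zeta)^{(d-1)/d}/y$, we obtain
\begin{equation}\label{E:zeta}
\zeta_{tt}+\mathcal S(\zeta)=\frac{d-1}d\,\frac{\zeta_t^2}{1+\zeta},
\end{equation}
where
\[
\mathcal S(\zeta)=d\,\Gamma\bigl(1-(1+\zeta)^{\gamma_*}J^{-\gamma}\bigr)-\gamma\bar\rho^{\gamma-1}(1+\zeta)^{\gamma_*}J^{-\gamma-1}\Delta_*\zeta .
\]
The linear part of $\mathcal S$ is $-\gamma\bar\rho^{\gamma-1}\Delta_*\zeta+\gamma\Gamma y\zeta'-2a\Gamma\zeta=\cL\zeta$. We can therefore write~\eqref{E:zeta} as
\begin{equation}\label{E:main}
\zeta_{tt}+\cL\zeta=\cN(\zeta),\qquad\cN(\zeta)=\cB(\zeta,\zeta)+\frac{d-1}d\zeta_t^2+(\text{terms of degree at least }3).
\end{equation}
Here $\cN$ is a power series in the four variables $\zeta$, $y\zeta'$, $\Delta_*\zeta$, $\zeta_t$. Its coefficients lie in $Z:=C([0,R])$, and it converges absolutely near the origin. The symmetric bilinear map $\cB$ involves only the first three variables.

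Let $Z^2=\{\chi\in C^2([0,R]):\chi'(0)=0\}$, with norm $\|\chi\|_Z+\|\Delta_*\chi\|_Z$. This norm is equivalent to the $C^2$ norm, because $\chi'(y)=y^{-d-1}\int_0^ys^{d+1}\Delta_*\chi\dd s$. Let $Z_0^2\subset Z^2$ be the subspace defined by the Robin condition. Let $Z^\perp\subset Z$ consist of the functions orthogonal to $\chi_1$ in $L_\kappa$.

\begin{lemma}[Resolvent bounds]\label{L:res}
For $z>-\mu_1$ the map $z+\cL:Z_0^2\to Z$ is invertible, and $\chi=(z+\cL)^{-1}F$ satisfies
\begin{equation}\label{E:res}
\|\chi\|_{Z^2}+z\|\chi\|_Z\le C\,\frac{1+z}{z+\mu_1}\|F\|_Z .
\end{equation}
If $\mu_1=0$ and $F\in Z^\perp$, the right side can be replaced by $C\|F\|_Z$. The constant $C$ does not depend on $z$.
\end{lemma}

\begin{proof}
The form of $z+\cL$ is positive definite, so there is a unique weak solution $\chi\in H_\kappa$. Let $\Lambda=\|F/\chi_1\|_Z/(z+\mu_1)$ and $w=\Lambda\chi_1\pm\chi$. Then $(z+\cL)w\ge0$ weakly, and testing with the negative part of $w$ shows that $w\ge0$. Hence $\|\chi\|_Z\le C\|F\|_Z/(z+\mu_1)$. Integrating the equation gives
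\[
\gamma\bar\rho^\gamma y^{d+1}\chi'(y)=\int_0^ys^{d+1}\bar\rho\,\bigl((z-2a\Gamma)\chi-F\bigr)\dd s .
\]
There is no constant of integration, because $y^{-d-1}\notin L_\kappa$. It follows that $\chi\in Z^2$ and $\|\chi\|_{Z^2}\lesssim(1+z)\|\chi\|_Z+\|F\|_Z$. The Robin condition holds, since it is the natural boundary condition of~\eqref{E:form}. This proves~\eqref{E:res}.

Now let $\mu_1=0$ and $F\in Z^\perp$. For $z\ge1$ the claim follows from~\eqref{E:res}. The operator $\mathcal T=(1+\cL)^{-1}$ is compact on $Z^\perp$, and its eigenvalues there are $(1+\mu_n)^{-1}$ with $n\ge2$. Its spectral radius is thus less than $1$. For $0<z\le1$ the claim follows from $\chi=\mathcal T\sum_{j\ge0}(1-z)^j\mathcal T^jF$.
\end{proof}

At $\kappa=\kappa_1$ the instability is driven by the quadratic term. Its sign comes from the non-degeneracy of the mass maximum.

\begin{lemma}[The quadratic coefficient]\label{L:fold}
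If $\kappa=\kappa_1$, then $\mathsf q:=\ip{\cB(\chi_1,\chi_1)}{\chi_1}_{L_\kappa}<0$.
\end{lemma}

\begin{proof}
We cut the neighbouring profiles $\rho_{\kappa+s}$ at the fixed mass $M=M_\kappa$. That is, we define $\eta^s=y(1+\zeta^s)^{1/d}$ on $[0,R]$ by $m_{\kappa+s}(\eta^s(y))=m_\kappa(y)$. Equivalently,
\[
(1+\zeta^s)\,\Gamma_{\kappa+s}\bigl(y(1+\zeta^s)^{1/d}\bigr)=\Gamma_\kappa(y).
\]
At $s=0$, $\zeta^s=0$, the derivative of the left side in $\zeta^s$ is $4\pi\bar\rho/d>0$. So $\zeta^s$ is analytic in $(s,y^2)$ for small $s$, and $s\mapsto\zeta^s$ is a smooth curve in $Z^2$. Write $J^s$ for the corresponding Jacobian. Differentiating the mass relation gives $\bar\rho/J^s=\rho_{\kappa+s}\circ\eta^s$. Since $\rho_{\kappa+s}$ solves~\eqref{E:hydro}, it follows that $\mathcal S(\zeta^s)=0$.

The boundary condition fails at second order in $s$. Indeed, $m_{\kappa+s}(\eta^s(R))=M$, whereas $m_{\kappa+s}(R_{\kappa+s})=M+\frac12M''s^2+O(s^3)$. Therefore
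\[
\eta^s(R)-R_{\kappa+s}=-\frac{M''s^2}{8\pi R^{d-1}}+O(s^3).
\]
As $1/J^s(R)=\rho_{\kappa+s}(\eta^s(R))$ and $\rho_{\kappa+s}(R_{\kappa+s})=1$, we get
\begin{equation}\label{E:Js}
J^s(R)=1+c_0s^2+O(s^3),\qquad c_0=\frac{\rho_\kappa'(R)M''}{8\pi R^{d-1}}>0 .
\end{equation}
In particular $\partial_s\zeta^s|_{s=0}$ lies in $Z_0^2$ and is annihilated by $\cL$. So $\zeta^s=sc_1\chi_1+O(s^2)$ for some $c_1\in\R$, and $\mathcal S(\zeta^s)=0$ gives
\[
\cL\zeta^s=s^2c_1^2\,\cB(\chi_1,\chi_1)+O(s^3)\qquad\text{in }Z,
\]
where $\cL$ denotes the differential expression in~\eqref{E:L}. On the other hand, Green's formula and the Robin condition for $\chi_1$ give
\[
\ip{\cL\zeta^s}{\chi_1}_{L_\kappa}=-\gamma R^{d+1}\bigl((\zeta^s)'\chi_1-\zeta^s\chi_1'\bigr)(R)=-d\gamma R^d\chi_1(R)\bigl(J^s(R)-1\bigr).
\]
Comparing the coefficients of $s^2$ and using~\eqref{E:Js}, we find $c_1^2\mathsf q=-d\gamma R^d\chi_1(R)c_0<0$.
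\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inst}]
\emph{Step 1: the case $\kappa>\kappa_1$.} Let $\mathcal X$ be the Banach space of series
\[
\zeta=\sum_{n\ge1}e^{n\lambda t}\zeta_n,\qquad\zeta_n\in Z_0^2,\qquad\|\zeta\|_{\mathcal X}=\sum_{n\ge1}\bigl(\|\zeta_n\|_{Z^2}+n^2\|\zeta_n\|_Z\bigr)<\infty .
\]
The coefficient sequences of $\zeta$, $y\zeta'$, $\Delta_*\zeta$ and $\zeta_t$ lie in $\ell^1(Z)$, which is a Banach algebra under the Cauchy product. For small $\zeta$ we therefore have $\cN(\zeta)=\sum_{n\ge2}e^{n\lambda t}\cN_n(\zeta)$, with
\[
\sum_{n\ge2}\|\cN_n(\zeta)-\cN_n(\tilde\zeta)\|_Z\lesssim\bigl(\|\zeta\|_{\mathcal X}+\|\tilde\zeta\|_{\mathcal X}\bigr)\|\zeta-\tilde\zeta\|_{\mathcal X}.
\]
Since $\mu_1=-\lambda^2$, the factor $(1+z)/(z+\mu_1)$ in~\eqref{E:res} is bounded for $z=n^2\lambda^2$, $n\ge2$. Hence, for small $\epsilon\ne0$, the map
\[
\zeta\mapsto\epsilon e^{\lambda t}\chi_1+\sum_{n\ge2}e^{n\lambda t}(n^2\lambda^2+\cL)^{-1}\cN_n(\zeta)
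\]
is a contraction of a ball of radius $C|\epsilon|$ in $\mathcal X$. Its fixed point solves~\eqref{E:main} for $t\le0$, and equals $\epsilon e^{\lambda t}\chi_1+O(e^{2\lambda t})$. A translation in time gives the asymptotics in (i).

\emph{Step 2: function spaces for $\kappa=\kappa_1$.} Let $T_0\ge1$ be large. The constants in Steps 2 and 3 do not depend on $T_0$. For a Banach space $\mathcal Z$ and $s\ge0$, let $\cA_s(\mathcal Z)$ be the Banach space of functions
\[
f(t)=\int_0^\infty e^{\lambda t}\hat f(\lambda)\dd\lambda\quad(t\le-T_0),\qquad
\|f\|_s=\sup_{T\ge T_0}T^s\int_0^\infty e^{-\lambda T}\|\hat f(\lambda)\|_{\mathcal Z}\dd\lambda<\infty .
\]
Clearly $\|f(t)\|_{\mathcal Z}\le|t|^{-s}\|f\|_s$. For $s>0$ the function $|t|^{-s}$ has transform $\lambda^{s-1}$, up to a positive constant, so its norm in $\cA_s(\R)$ is $1$. Products correspond to convolutions in $\lambda$. The primitive $\partial_t^{-1}f=\int_{-\infty}^tf$ corresponds to $\hat f/\lambda$, and $\lambda^{-1}e^{-\lambda T}=\int_T^\infty e^{-\lambda T'}\dd T'$. For functions with values in $\R$ or $Z$ we thus have
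\begin{equation}\label{E:alg}
\begin{gathered}
\|f_1f_2\|_{s+s'}\le\|f_1\|_s\|f_2\|_{s'},\qquad
\|f\|_s\le T_0^{s-s'}\|f\|_{s'}\quad(s\le s'),\\
\|\partial_t^{-1}f\|_{s-1}\le\frac{\|f\|_s}{s-1}\quad(s>1).
\end{gathered}
\end{equation}

Our unknown is a pair $(g,F)$ in the closed unit ball of $\cA_{11/2}(\R)\times\cA_{15/4}(Z^\perp)$, with the maximum norm. Define $v=\partial_t^{-2}g$ and $\hat w(\lambda)=(\lambda^2+\cL)^{-1}\hat F(\lambda)$, and put
\[
\zeta=\Bigl(\frac6{\mathsf q\,t^2}+v\Bigr)\chi_1+w .
\]
By~\eqref{E:alg}, $\|v\|_{7/2}\le\frac4{63}\|g\|_{11/2}$. By the last part of Lemma~\ref{L:res}, $w\in\cA_{15/4}(Z_0^2)$ and $w_t,w_{tt}\in\cA_{15/4}(Z)$, with norms at most $C\|F\|_{15/4}$. Hence $\zeta$ is bounded in $\cA_2(Z_0^2)$ and $\zeta_t$ is bounded in $\cA_3(Z)$. All these quantities are Lipschitz functions of $(g,F)$. The four arguments of $\cN$ are $O(T_0^{-2})$ in the Banach algebra $\cA_0(Z)$, so the series for $\cN(\zeta)$ converges.

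\emph{Step 3: the fixed point for $\kappa=\kappa_1$.} Write
\[
\cN(\zeta)=\Bigl(\frac6{\mathsf q\,t^2}+v\Bigr)^2\cB(\chi_1,\chi_1)+\mathcal R .
\]
The remainder $\mathcal R$ consists of $\cB(2\zeta-w,w)$, of $\frac{d-1}d\zeta_t^2$, and of the terms of degree at least three. By~\eqref{E:alg} these lie in $\cA_s(Z)$ with $s=23/4$, $6$ and $6$ respectively. So $\mathcal R\in\cA_{23/4}(Z)$ and $\cN(\zeta)\in\cA_4(Z)$, and both are bounded Lipschitz functions of $(g,F)$ on the unit ball.

By construction, $\zeta_{tt}+\cL\zeta=(36\mathsf q^{-1}t^{-4}+g)\chi_1+F$. Equation~\eqref{E:main} is therefore equivalent to
\[
g=\frac{12}{t^2}v+\mathsf qv^2+\ip{\mathcal R}{\chi_1}_{L_\kappa},\qquad
F=\cN(\zeta)-\ip{\cN(\zeta)}{\chi_1}_{L_\kappa}\chi_1 .
\]
The linear map $g\mapsto12t^{-2}v$ has norm at most $12\cdot\frac4{63}=\frac{16}{21}$ on $\cA_{11/2}(\R)$. Every other term on the right sides decays faster than its target space requires, by at least the power $1/4$. By~\eqref{E:alg}, its size and its Lipschitz constant are $O(T_0^{-1/4})$. For large $T_0$ the right sides thus define a contraction of the unit ball. The fixed point gives a solution of~\eqref{E:main} for $t\le-T_0$, with
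\[
\zeta=\frac{6}{\mathsf q\,t^2}\chi_1+O(|t|^{-7/2}).
\]
By Lemma~\ref{L:fold}, this is (ii) with $c=-6/(d\mathsf q)>0$.

\emph{Step 4: regularity.} In both cases the series or integral may be differentiated in $t$ any number of times in the interior of its half-line of convergence. So $\zeta$ is smooth in $t$ with values in $Z_0^2$, and it tends to $0$ in $Z^2$, with all its time derivatives, as $t\to-\infty$. For very negative $t$, the map $y\mapsto\eta$ is then a diffeomorphism. By~\eqref{E:pgrad} the pressure is strictly decreasing in $y$, so it is positive for $y<R$.

Finally, solve~\eqref{E:zeta} for the Laplacian:
\[
\Delta_*\zeta=\Psi(y^2,\zeta,y\zeta',\zeta_t,\zeta_{tt}),
\]
where $\Psi$ is smooth and $\Psi(y^2,0,0,0,0)=0$. Regard $\zeta$ as a radial function on the ball in $\R^{d+2}$. Suppose that $\zeta$ and all its time derivatives tend to $0$ in $C^{j,1/2}$; this is true for $j=1$. Then the right side and all its time derivatives tend to $0$ in $C^{j-1,1/2}$. The boundary values of $\zeta$ are constant on the sphere, so the Schauder estimates give the same statement for $j+1$. By induction $\zeta$ is smooth and tends to $0$ with all its derivatives.
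\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The statement about growing modes is~\eqref{E:count}. For $\kappa<\kappa_1$, stability follows from Theorem~\ref{T:stab}, with $q=\infty$ when $\gamma<\gamma_\sharp$.

For $\kappa\ge\kappa_1$, take the solution of Theorem~\ref{T:inst}. It is not stationary on any half-line, and its maximal density tends to $\kappa$ as $t\to-\infty$. Given $L>\kappa$, we can thus choose $t_1$ such that $\rho\le L$ for $t\le t_1+1\le t_0$ and the kinetic energy at time $t_1$ is positive. Then $\dist(t_1)>0$, while $\dist(t)\to0$ as $t\to-\infty$. Starting the solution at earlier and earlier times gives admissible solutions with arbitrarily small initial distance, all of which reach the distance $\dist(t_1)$. So the star is not nonlinearly stable.
\end{proof}

\end{document}
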